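# Linear deformations of G₂- and Spin(7)-structures: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karigiannis proved that $\varphi+w\lrcorner{*\varphi}$ is a $G_2$-structure for every $G_2$-structure $\varphi$ and every vector field $w$. We determine all linear deformations with this property, by classifying the affine subspaces of the set of definite 3-forms on $\mathbb R^7$. There are three types, and the maximal dimension is 7. We also classify the affine subspaces of the set of Cayley forms on $\mathbb R^8$. Finally, we determine exactly which of the sixteen Fernández–Gray classes Karigiannis's deformation can carry to a torsion-free structure on a closed manifold.

## 1. Introduction

Let $V=\mathbb R^7$. Let $\mathcal P\subset\Lambda^3V^*$ be the set of definite forms, that is, the $GL(V)$-orbit of

$$\varphi=e^{123}+\sum_{i=1}^3e^i\wedge\omega_i,\qquad \omega_1=e^{45}+e^{67},\quad \omega_2=e^{46}-e^{57},\quad \omega_3=-e^{47}-e^{56}.\tag{1}$$

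Write $g$, $\times$ and $\psi=*\varphi$ for the metric, cross product and 4-form of $\varphi$. Call a linear subspace $L\subset\Lambda^3V^*$ **complete** if $\varphi+L\subset\mathcal P$. Call a form $\eta$ complete if $\mathbb R\eta$ is complete.

### Previous results

The main theorem of Karigiannis [K, Theorem 1.2.2] says that $\Lambda^3_7=V\lrcorner\psi$ is complete, and that $\varphi+w\lrcorner\psi$ has the metric

$$(1+|w|^2)^{-2/3}\big(g+\langle w\times\cdot,w\times\cdot\rangle\big).$$

He showed that the analogous Spin(7) deformation fails. He also asked when his deformation can improve the torsion class, and in particular when it can produce holonomy $G_2$. The best later results that I know are the following.

* Conti, Madsen and Salamon [CMS] observed that if a form $\gamma$ and an endomorphism $A$ satisfy $A\cdot(A\cdot\gamma)=0$, then the line $\gamma+tA\cdot\gamma$ stays in the orbit of $\gamma$.
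* Conti and Perolini [CP] proved that, for the Cayley form, the lines *of this special kind* all come from nilpotent $A$ of rank one.
* Grigorian [G] proved that Karigiannis's deformation joins two torsion-free structures only when $w$ is parallel. He also proved that on a closed manifold it cannot carry the strict classes $\mathcal W_1$, $\mathcal W_7$ or $\mathcal W_1\oplus\mathcal W_7$ to a torsion-free structure.

### New results

A unit vector $\xi$ determines $e=\xi^\flat$, $H=\xi^\perp$, and an $SU(3)$-structure $(J,\omega,\Omega=\rho+i\hat\rho)$ on $H$, with $J=\xi\times\cdot$ and

$$\varphi=e\wedge\omega+\rho,\qquad \psi=\tfrac12\omega^2-e\wedge\hat\rho .\tag{2}$$

We regard forms on $H$ as forms on $V$ killed by $\xi$. A 3-form $\chi$ on $H$ is *primitive* if $\chi\wedge\omega=0$. Its classical quadratic invariant $h_\chi$ (due to Lychagin and Rubtsov) is defined by

$$(x\lrcorner\chi)\wedge(y\lrcorner\chi)\wedge\omega=\tfrac13h_\chi(x,y)\,\omega^3 .$$

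**Theorem A.**

**(a)** *A 3-form $\eta$ is complete if and only if, for some unit vector $\xi$, we have $\eta=\beta\wedge\omega+\eta_0$, where $\beta\in H^*$, $\eta_0$ is a primitive 3-form on $H$, and*

$$h_{\rho+t\eta_0}>0\quad\text{for all }t\in\mathbb R.\tag{3}$$

*The metric of $\varphi+\eta$ is then $(\det h)^{-1/9}\big((e+\beta)^2+h\big)$, where $h=h_{\rho+\eta_0}$. The set of complete forms has dimension 26.*

**(b)** *A subspace $L$ is complete if and only if it is of one of the following types.*

* **Type I.** *$L=W\lrcorner\Psi$ for a subspace $W\subset V$ and a 4-form $\Psi$ with the following property: $\Psi(w,x,y,x\times y)=0$ whenever $w\in W$ and $w,x,y$ are orthonormal vectors in a coassociative plane on which $\Psi$ vanishes.*
* **Type II.** *$L\subset (H^*\wedge\omega)+\mathbb R\eta_0$ for one unit vector $\xi$ and one primitive $\eta_0$ satisfying (3).*
* **Type III.** *In some frame in which (1) holds, every $\eta\in L$ has the form*
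$$\eta=\kappa\,e^{123}+\sum_{i=1}^3e^i\wedge\big((e_i\times y_i)\lrcorner\varphi\big),\qquad y_i\in\langle e_4,\dots,e_7\rangle,\tag{4}$$
*with $1+\kappa+\sum_{i<j}\langle y_i,y_j\rangle>0$.*

**(c)** *Every complete subspace has dimension at most 7, and at most 4 in type III. None of the three types can be omitted.*

In particular, **$\varphi+w\lrcorner\Psi$ is a $G_2$-structure for every vector field $w$ whenever $\Psi$ vanishes on no coassociative plane.** This is an open condition on $\Psi$, of the kind called taming in [DS, J]. Karigiannis's theorem is the case $\Psi=\psi$. There $\beta=0$, $\eta_0=-|w|\hat\rho$ and $h=(1+|w|^2)g|_H$.

The next theorem removes the hypothesis $A\cdot(A\cdot\Phi)=0$ from [CP].

**Theorem B.** *Let $\Phi$ be a Cayley form on $\mathbb R^8$. Then $\Phi+t\eta$ lies in the $GL(8,\mathbb R)$-orbit of $\Phi$ for all real $t$ if and only if $\eta=\alpha\wedge(v\lrcorner\Phi)$ with $\alpha(v)=0$. The maximal affine subspaces of the orbit through $\Phi$ are obtained by fixing $v\ne0$ or fixing $\alpha\neq0$. They all have dimension 7.*

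A $G_2$-structure $\varphi_0$ on a manifold has torsion forms defined by [B]

$$d\varphi_0=\tau_0\psi_0+3\tau_1\wedge\varphi_0+*_0\tau_3,\qquad d\psi_0=4\tau_1\wedge\psi_0+\tau_2\wedge\varphi_0,$$

with $\tau_2\in\Lambda^2_{14}$ and $\tau_3\in\Lambda^3_{27}$. Its *strict class* is the sum of those of $\mathcal W_1,\mathcal W_7,\mathcal W_{14},\mathcal W_{27}$ for which $\tau_0,\tau_1,\tau_2,\tau_3$, respectively, is not identically zero.

**Theorem C.** *Let $\varphi$ be a torsion-free $G_2$-structure on a closed connected 7-manifold $M$. Consider $G_2$-structures $\varphi_0$ and vector fields $w$ such that $\varphi_0+w\lrcorner\psi_0=\varphi$.*

**(a)** *If $\tau_1=0$, or $\tau_3=0$, or $\tau_0=\tau_2=0$, then $w$ is parallel and $\varphi_0$ is already torsion-free. If moreover $\varphi$ has holonomy $G_2$, then $w=0$.*

**(b)** *For every $(M,\varphi)$, each of the three remaining strict classes*
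$$\mathcal W_1\oplus\mathcal W_7\oplus\mathcal W_{27},\qquad \mathcal W_7\oplus\mathcal W_{14}\oplus\mathcal W_{27},\qquad \mathcal W_1\oplus\mathcal W_7\oplus\mathcal W_{14}\oplus\mathcal W_{27}$$
*contains such a $\varphi_0$.*

Thus exactly twelve of the fifteen nonzero strict classes are excluded, where [G] excluded three. In particular, on a closed manifold Karigiannis's system of equations has no solution starting from a closed or a coclosed structure with nonzero torsion.

## 2. Preliminaries

Put $B_\gamma(x,y)=(x\lrcorner\gamma)\wedge(y\lrcorner\gamma)\wedge\gamma$ and $\ker\gamma=\{x:x\lrcorner\gamma=0\}$. We use the following standard fact [SW, §3].

**(N)** A 3-form $\gamma$ lies in $\mathcal P$ if and only if $\gamma(x,y,\cdot)\ne0$ for all independent $x,y$, and also if and only if $B_\gamma$ is definite. In that case $B_\gamma=6g_\gamma\mathrm{vol}_\gamma$.

The group $G_2$ is transitive on orthonormal pairs, on orthonormal triples with $\varphi(x,y,z)=0$, and on coassociative planes. These are the 4-planes on which $\varphi$ vanishes. Equivalently, they are the orthogonal complements of the 3-planes closed under $\times$. Every 3-plane on which $\varphi$ vanishes lies in a coassociative plane.

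Endomorphisms act on forms as derivations, so $(v\otimes\alpha)\cdot\gamma=\alpha\wedge(v\lrcorner\gamma)$. If $\alpha(v)=0$, then $1+v\otimes\alpha$ is invertible, and as in [CMS],

$$(1+v\otimes\alpha)^*\gamma=\gamma+\alpha\wedge(v\lrcorner\gamma).\tag{5}$$

**Lemma 1.** *Let $\gamma$ be $\varphi$ or $\Phi$. If $A\cdot\gamma=0$ and $\operatorname{rank}A\le3$, then $A=0$. If every element of a linear space $L$ has the form $\alpha\wedge(v\lrcorner\gamma)$ with $\alpha(v)=0$, then either $v$ or $\alpha$ can be taken the same for all elements.*

*Proof.* An element of $\mathfrak g_2=\Lambda^2_{14}$ or $\mathfrak{spin}(7)=\Lambda^2_{21}$ is skew and satisfies $A\wedge A\wedge\gamma=-|A|^2\mathrm{vol}$. So if it is nonzero, its rank is at least 4.

It follows that the endomorphism $A_\eta$ of rank at most 1 with $A_\eta\cdot\gamma=\eta$ is unique and depends linearly on $\eta\in L$. A linear space of matrices of rank at most 1 has a common image or a common kernel. ∎

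## 3. Proof of Theorem A

### 3.1 Lines

**Lemma 2.** *A complete form $\eta$ has nonzero kernel.*

*Proof.* Assume $\eta\ne0$. For $x\neq0$, the polynomial $B_{\varphi+t\eta}(x,x)$ has degree at most 3 and no real root. So $B_\eta(x,x)=0$. Contracting with $x$ gives $(x\lrcorner\eta)^3=0$.

Choose $x$ so that $\sigma=x\lrcorner\eta$ has maximal rank $2r$, where $r\in\{1,2\}$, and put $K=\ker\sigma$. Differentiating $(y\lrcorner\eta)^{r+1}=0$ at $y=x$ gives $\sigma^r\wedge(z\lrcorner\eta)=0$ for all $z$. This says $\eta(K,K,\cdot)=0$. Hence $y\mapsto y\lrcorner\eta$ maps $K$ to $\Lambda^2(V/K)^*$.

Suppose this map is injective. Then $r=2$ for dimension reasons, and $\eta=\sum_{i=1}^3f^i\wedge\sigma_i+\gamma$. Here $\sigma_1=\sigma,\sigma_2,\sigma_3$ are independent 2-forms on $V/K$, and $\gamma$ is a 3-form on $V/K$. Since $\gamma$ is divisible by the symplectic form $\sigma_1$, we can absorb it by changing $f^1$.

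For $z\in U=\bigcap\ker f^i\cong V/K$, the equation $(z\lrcorner\eta)^3=0$ says that the $z\lrcorner\sigma_i$ are dependent. So $U$ is covered by the 2-dimensional kernels of the nonzero degenerate forms in $\langle\sigma_1,\sigma_2,\sigma_3\rangle$. Up to scale these forms lie on a conic, because $\sigma_1^2\ne0$. Their kernels therefore fill a set of dimension at most 3. This contradicts $\dim U=4$. ∎

**Proof of Theorem A(a).** Suppose $\xi\lrcorner\eta=0$ with $|\xi|=1$. Write $\eta=\beta\wedge\omega+\eta_0$ with $\eta_0$ primitive. Then $\varphi+\eta=e'\wedge\omega+\chi$, where $e'=e+\beta$ and $\chi=\rho+\eta_0$.

Primitivity gives $(x\lrcorner\omega)\wedge\chi=-\omega\wedge(x\lrcorner\chi)$ and $\omega^2\wedge(x\lrcorner\chi)=0$. So for $x\in\ker e'$, the form $B=B_{\varphi+\eta}$ satisfies

$$B(\xi,\xi)=e'\wedge\omega^3,\qquad B(\xi,x)=0,\qquad B(x,x)=3e'\wedge(x\lrcorner\chi)^2\wedge\omega .$$

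That is,

$$B_{\varphi+\eta}=6\,(e'^2+h_\chi)\,\mathrm{vol}.\tag{6}$$

With (N) and Lemma 2, this proves the criterion. Taking determinants in (6) gives the metric.

We have $h_{\cos\vartheta\,\rho+\sin\vartheta\,\hat\rho}=g|_H$ for all $\vartheta$. By compactness and homogeneity, (3) holds for all primitive $\eta_0$ near $\hat\rho$. So for each $[\xi]\in\mathbb{RP}^6$, an open subset of the 20-dimensional space $\Lambda^3H^*$ consists of complete forms with kernel exactly $\mathbb R\xi$. Together with Lemma 2, this gives the dimension 26. ∎

**Lemma 3.** *If $\eta\ne0$ is complete and $\dim\ker\eta\ge2$, then $\eta=\xi^\flat\wedge(v\lrcorner\varphi)$ with $|\xi|=1$ and $v\perp\xi$. Moreover $\ker\eta$ is spanned by $v$ and $\xi\times v$.*

*Proof.* A 3-form in five variables has a linear factor. So $\eta=e\wedge\sigma$ for some unit vector $\xi$ and some $\sigma\in\Lambda^2H^*$. For $x\in H$,

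$$(\varphi+t\eta)(x,Jx,\cdot)=\big(|x|^2+t\sigma(x,Jx)\big)e .$$

By (N), $\sigma(x,Jx)=0$ for all $x$. So $\sigma$ has type $(2,0)+(0,2)$, which means $\sigma=v\lrcorner\rho$ with $v\in H$. Both claims follow. ∎

### 3.2 Completeness for the three shapes

**Lemma 4.** *A space $W\lrcorner\Psi$ is complete if and only if the condition in type I holds.*

*Proof.* Let $w,x,y$ be orthonormal vectors in a coassociative plane $C$, and let $S$ be their span. Then $x\times y$, $w\times x$, $w\times y$ form an orthonormal basis of $C^\perp$. So $\pi\mapsto\varphi(\pi,\cdot)$ is an isomorphism from $\Lambda^2S$ to the annihilator of $C$, and

$$w\wedge\pi=\varphi(\pi,x\times y)\;w\wedge x\wedge y.\tag{7}$$

Suppose $\Psi|_C=0$ and $m=\Psi(w,x,y,x\times y)\neq0$. Write $\Psi(w,x,y,\cdot)=\varphi(\pi,\cdot)$ with $\pi\in\Lambda^2S$. This $\pi$ is nonzero and decomposable. By (7),
$$(\varphi+t\,w\lrcorner\Psi)(\pi,\cdot)=(1+tm)\,\varphi(\pi,\cdot).$$
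So (N) fails at $t=-1/m$.

Conversely, suppose $(\varphi+t\,w\lrcorner\Psi)(\pi,\cdot)=0$, with $|w|=1$ and $\pi\ne0$ decomposable. Then $w\wedge\pi\ne0$ and $\varphi(\pi,w)=0$. After scaling $\pi$, we have $w\wedge\pi=w\wedge x\wedge y$ with $w,x,y$ orthonormal in a coassociative plane $C$. The covector $t\Psi(w,x,y,\cdot)=-\varphi(\pi,\cdot)$ vanishes on $C$, so $\Psi|_C=0$. By (7), its value on $x\times y$ is $-1$. So the condition in type I fails. ∎

**Lemma 5.** *A space $L$ whose elements are all killed by a unit vector $\xi$ is complete if and only if it is of type II with this $\xi$.*

*Proof.* Sufficiency follows from (6). Let $L$ be complete, and let $L_0$ be the space of primitive parts of its elements. By (6), $L_0+H^*\wedge\omega$ is complete. We must show $\dim L_0\le1$.

Let $P\subset H$ be an $\omega$-isotropic plane with basis $x,y$, and let $P^\omega$ be its symplectic complement. The covectors
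$$(\beta\wedge\omega)(x,y,\cdot)=\beta(x)\,y\lrcorner\omega-\beta(y)\,x\lrcorner\omega$$
fill the annihilator of $P^\omega$ in $H^*$. So by (N), there is no $\eta\in L_0$ for which $(\rho+\eta)(x,y,\cdot)$ vanishes on $P^\omega$. The image of $L_0$ in the 2-dimensional space $(P^\omega/P)^*$ therefore has dimension at most 1.

A primitive 3-form that vanishes on a nonempty open set of Lagrangian planes is zero, by analyticity and irreducibility under $Sp(6,\mathbb R)$. So for nonzero $\eta_1,\eta_2\in L_0$, the ratio $\eta_1|_\Lambda/\eta_2|_\Lambda$ is defined on a dense open set of Lagrangians $\Lambda$. By the last paragraph, it is constant on each family $\{\Lambda\supset P\}$.

In the chart given by graphs of symmetric matrices $S$, every line $S+t\,aa^T$ lies in such a family. The matrices $aa^T$ span all symmetric matrices, so the ratio is locally constant. Hence $\eta_1$ and $\eta_2$ are proportional. ∎

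For a coassociative plane $C$, put $N_C=\{\eta:\eta(C,C,\cdot)=0\}$. This space has dimension 13.

**Lemma 6.** *A space $L\subset N_C$ is complete if and only if it is of type III with $C=\langle e_4,\dots,e_7\rangle$. In that case $\dim L\le4$.*

*Proof.* Choose the frame so that $C=\langle e_4,\dots,e_7\rangle$. Let $J_i=e_i\times\cdot$ on $C$. Then $\omega_i=\langle J_i\cdot,\cdot\rangle$, and $J_1J_2=-J_3$ holds together with its cyclic permutations.

Put $T=\sum J_iy_i\otimes e^i$, so that (4) reads $\eta=\kappa e^{123}+T\cdot\varphi$. The map $T\mapsto T\cdot\varphi$ is injective, because $\mathfrak g_2$ contains no nonzero nilpotent matrix. Its image lies in $N_C$ and has no $e^{123}$ term. So (4) parametrizes $N_C$ bijectively.

Let $Q=\sum_{i<j}\langle y_i,y_j\rangle$. Since $\omega_1(J_2y_2,J_3y_3)=-\langle y_2,y_3\rangle$, and cyclically, we have $(1+T)^*\varphi=\varphi+T\cdot\varphi-Qe^{123}$. Hence

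$$\varphi+\eta=(1+T)^*\Big(\lambda e^{123}+\sum e^i\wedge\omega_i\Big),\qquad\lambda=1+\kappa+Q.$$

If $\lambda>0$, the form in parentheses is definite, by rescaling the frame. If $\lambda\le0$, it is not, because $B(e_1,e_1)=6\lambda\,\mathrm{vol}$ and $B(e_4,e_4)=6\,\mathrm{vol}$. This proves the criterion.

Finally, suppose $\eta$ is complete and $\sum y_i=0$. Then $1+t\kappa-\frac12t^2\sum|y_i|^2>0$ for all $t$, so $\eta=0$. Thus $\eta\mapsto\sum y_i$ embeds $L$ in $C$. ∎

### 3.3 Every complete space has one of the three shapes

Let $L\ne0$ be complete. We show that $L=W\lrcorner\Psi$, or $L$ has a common kernel vector, or $L\subset N_C$ for some coassociative $C$. By Lemmas 4–6, this proves Theorem A(b).

Call $\eta$ *regular* if $\dim\ker\eta=1$. If $L$ has no regular element, Lemmas 3 and 1 apply. A common $v$ is a common kernel vector. A common $\alpha$ gives $L=W\lrcorner(\alpha\wedge\varphi)$ with $W\subset\ker\alpha$.

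Now suppose $L$ has a regular element. By Lemma 2 and Cramer's rule, there is a nonzero homogeneous polynomial map $v:L\to V$ with coprime components such that

$$v(\eta)\lrcorner\eta=0 .$$

Let $d$ be its degree. If $d=0$, there is a common kernel vector. If $d=1$, then $\operatorname{rank}v\ge2$ by coprimality, and

$$v(\eta)\lrcorner\eta'+v(\eta')\lrcorner\eta=0\qquad(\eta,\eta'\in L).\tag{8}$$

**Case 1: $d=1$ and $v$ is injective.**

Take a basis $w_i=v(\eta_i)$, $1\le i\le k$, of $W=v(L)$. Extend it to a basis of $V$ with dual basis $f^i$. Let $\eta_i^{(p)}$ be the part of $\eta_i$ of degree $p$ in $f^1,\dots,f^k$. By (8),

$$w_j\lrcorner\sum_{i\le k}f^i\wedge\eta_i^{(p)}=\eta_j^{(p)}+\sum_{i\le k}f^i\wedge(w_i\lrcorner\eta_j^{(p)})=(p+1)\,\eta_j^{(p)}.$$

So $\Psi=\sum_{p}\sum_{i\le k}\frac1{p+1}f^i\wedge\eta_i^{(p)}$ satisfies $w_j\lrcorner\Psi=\eta_j$. Hence $L=W\lrcorner\Psi$.

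**Case 2: $d=1$ and there is a nonzero $\zeta\in\ker v$.**

By Lemma 3 we may take $\zeta=e^1\wedge(e_2\lrcorner\varphi)=e^1\wedge\omega_2$. By (8), $W=v(L)$ kills every element of $\ker v$. So $W=\ker\zeta$, the span of $e_2$ and $e_3$. By Lemma 3, every complete form killed by $W$ lies in $K=e^1\wedge(W\lrcorner\varphi)$. In particular $\ker v\subset K$.

Choose $\eta_2,\eta_3\in L$ with $v(\eta_i)=e_i$, and put $\sigma=e_3\lrcorner\eta_2=-e_2\lrcorner\eta_3$. This form is killed by $W$. It is nonzero, because $L$ has a regular element. Write $\sigma=e^1\wedge\alpha+\sigma'$, where $\alpha$ and $\sigma'$ involve only $e^4,\dots,e^7$.

We claim that $\sigma'=0$. Let $\varphi'=\varphi+t\eta_3+t'\eta_2$. Modulo $e^1$, the forms $e_2\lrcorner\varphi'$ and $e_3\lrcorner\varphi'$ are

$$\omega_2-t\sigma'\qquad\text{and}\qquad \omega_3+t'\sigma'.$$

These are independent for all $t,t'$. Otherwise some $x\lrcorner\varphi'$ with $x\ne0$ would have rank at most 2, contradicting (N).

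Their span contains $\omega_2$. Indeed, $\zeta$ is also complete at the base point $\varphi'$, and its only linear factor is $e^1$. So Lemma 3 gives $\zeta\in e^1\wedge(W\lrcorner\varphi')$.

Taking $(t,t')=(1,0)$ now gives $\sigma'=c_2\omega_2+c_3\omega_3$. Independence for all $(t,0)$ forces $c_2=0$, and independence for all $(0,t')$ forces $c_3=0$. This proves the claim.

Thus $\sigma=e^1\wedge\alpha$ with $\alpha\ne0$. The forms $\eta_i'=\eta_i-\alpha\wedge(e_i\lrcorner\varphi)$ are killed by $W$. They are complete, since (5) gives
$$\varphi+t\eta_i=(1+t\,e_i\otimes\alpha)^*(\varphi+t\eta_i').$$
So $\eta_i'\in K$, and $L\subset\operatorname{span}(e^1,\alpha)\wedge(W\lrcorner\varphi)$.

Let $C$ be the coassociative plane orthogonal to $e_1$, $\alpha^\sharp$ and $e_1\times\alpha^\sharp$. It contains $W$ and is annihilated by $e^1$ and $\alpha$. Hence $L\subset N_C$.

**Case 3: $d\ge2$.**

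Fix a regular $\eta_0\in L$ with $v(\eta_0)\ne0$. The zero set of $v$ in $\mathbb P(L\otimes\mathbb C)$ has codimension at least 2. So for a dense set of $\eta_1\in L$, the line through $\eta_0$ and $\eta_1$ misses it. For such an $\eta_1$,
$$v(\eta_0+t\eta_1)=\sum_{k=0}^dt^kv_k$$
is a nonzero polynomial kernel vector of minimal degree for the matrix pencil $x\mapsto x\lrcorner(\eta_0+t\eta_1)$.

By Kronecker's theory of pencils, the coefficients of such a minimal vector are linearly independent [Ga, Ch. XII, §3]. Let $E$ be their span, so $\dim E=d+1$.

Put $v_k=0$ for $k\notin[0,d]$, and $\sigma_k=v_k\lrcorner\eta_0=-v_{k-1}\lrcorner\eta_1$. Then

$$\eta_0(v_k,v_j,\cdot)=-\eta_1(v_{k-1},v_j,\cdot)=\eta_0(v_{k-1},v_{j+1},\cdot)=\dots=0 .$$

So $\eta_i(E,E,\cdot)=0$ for $i=0,1$, and $\sigma_k\in\Lambda^2(V/E)^*$. The forms $\sigma_1,\dots,\sigma_d$ are independent, because $\ker\eta_0=\mathbb Rv_0$. Hence $d\le\binom{6-d}2$, which gives $d\le3$.

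Let $x=\sum x_kv_k$ be a unit vector, and put $\omega_x=x\lrcorner\varphi$. Let $\sigma$ be a linear combination of
$$x\lrcorner\eta_0=\sum_{k=1}^dx_k\sigma_k\qquad\text{and}\qquad x\lrcorner\eta_1=-\sum_{k=1}^dx_{k-1}\sigma_k.$$
By (N), $(\omega_x+t\sigma)^3\ne0$. Since $\sigma^3=0$, dividing by $\omega_x^3$ gives

$$1+t\langle\omega_x,\sigma\rangle+\tfrac14t^2\langle\omega_x^2,\sigma^2\rangle\ne0\qquad\text{for all }t\in\mathbb R.\tag{9}$$

Only the restriction of $\omega_x$ to $E^\perp$ enters (9). We now show that $\eta_0,\eta_1\in N_C$ for some coassociative $C$.

*Suppose $d=3$.* Then $\dim E^\perp=3$ and $\sigma^2=0$, so (9) gives $\langle\omega_x,\sigma\rangle=0$. Thus the vector $p(x)=(\langle\omega_x,\sigma_k\rangle)_{k=1}^3$ is orthogonal to $(x_1,x_2,x_3)$ and to $(x_0,x_1,x_2)$. The cross product of these two vectors has coprime quadratic components, whereas $p$ is linear in $x$. So $p=0$. The $\sigma_k$ span $\Lambda^2(E^\perp)^*$, so this says that $E^\perp$ is closed under $\times$. Take $C=E$.

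*Suppose $d=2$.* Choose a unit vector $n$ orthogonal to $E+E\times E$, which has dimension at most 6. For the $SU(3)$-structure on $n^\perp$, the plane $E$ is Lagrangian. So there are unitary coordinates in which $E=\mathbb R^3$ and $\Omega=e^{i\vartheta}dz^{123}$. Put $c=\cos\vartheta$.

Identify $JE$ with $E=\mathbb R^3$. Write 2-forms on $E^\perp=\mathbb Rn\oplus JE$ as $(y,z)=-n^\flat\wedge y-*_3z$, with $y,z\in\mathbb R^3$. By (2), $\omega_x|_{E^\perp}=(x,cx)$. So for $\sigma=(y,z)$, condition (9) reads

$$1+t\,x\cdot(y+cz)+t^2c\,y\cdot z\ne0.\tag{10}$$

If $x$ lies off the cone $x_1^2=x_0x_2$, then $\sigma$ can be any element of $\Sigma=\operatorname{span}(\sigma_1,\sigma_2)$. Such $x$ are dense, so the discriminant of (10) gives $|y+cz|^2\le4c\,y\cdot z$. This means $y=cz$. Hence $\Sigma=\{(cz,z):z\in Z\}$ for a 2-plane $Z$.

The cone contains no 2-plane, so we may take $x=z\in Z$ off the cone. Then (10) says $(1+ct)^2\ne0$ for all $t$, which forces $c=0$. Therefore $C=E\oplus\mathbb Rn$ is coassociative, and $C$ kills $\Sigma$. Since $\Lambda^2C=E\wedge C$, we get $\eta_0,\eta_1\in N_C$.

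*The plane $C$ does not depend on $\eta_1$.* A regular element of $N_C$ can be written
$$\eta_0=f^1\wedge\epsilon^{23}+f^2\wedge\epsilon^{31}+f^3\wedge\epsilon^{12},$$
with six independent covectors, where the $\epsilon^i$ annihilate $C$. From this form we see that $C=\{x:(x\lrcorner\eta_0)^2=0\}$. The admissible $\eta_1$ are dense in $L$, so $L\subset N_C$. This completes the proof of (b).

### 3.4 Proof of Theorem A(c)

Types I and II have dimension at most 7, and Lemma 6 gives the bound for type III. We exhibit, for each type, a space belonging to no other.

The space $V\lrcorner\psi$ has dimension 7 and no common kernel vector. So it is of type I only.

The space $(H^*\wedge\omega)+\mathbb R\hat\rho$ has dimension 7, and its generic element has kernel $\mathbb R\xi$. Since $w$ kills $w\lrcorner\Psi$, it is of type II only.

Finally, consider the 4-dimensional space of forms
$$\eta=e^1\wedge(c_1\lrcorner\varphi)+e^2\wedge(c_2\lrcorner\varphi),\qquad c_1,c_2\in\operatorname{span}(e_4,e_5).$$
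It is of type III, with $\kappa=Q=0$. We have $c_2\lrcorner\eta=0$. If $c_1,c_2$ are independent, Lemmas 1 and 3 show that $\ker\eta=\mathbb Rc_2$. So there is no common kernel vector. A presentation $W\lrcorner\Psi$ would force $W\subset\operatorname{span}(e_4,e_5)$, which is too small. ∎

## 4. Proof of Theorem B

Sufficiency is (5). Conversely, suppose every $\Phi_t=\Phi+t\eta$ is a Cayley form. Write its metric $g_t$ as a matrix, with $g_0=I$. We use the identities [K, §4.3]

$$\Phi_t^2=14\,\mathrm{vol}_t,\qquad (x\lrcorner y\lrcorner\Phi_t)^2\wedge\Phi_t=6\,|x\wedge y|_t^2\,\mathrm{vol}_t .$$

**Step 1: the volume is constant.** We have $\mathrm{vol}_t=m(t)\mathrm{vol}_0$, where $m$ is a positive polynomial of degree 0 or 2, and $\det g_t=m^2$.

Each function $m(t)|x\wedge y|_t^2$ is a nonnegative polynomial of degree at most 3, hence of degree at most 2. An algebraic curvature tensor is linearly determined by its sectional values. So the matrix $m(t)\Lambda^2g_t$ is polynomial of degree at most 2.

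If $\deg m=2$, then $\Lambda^2g_t$ is bounded, and hence so is $\det g_t=m^2$. This is absurd. So $m=1$, and $\Lambda^2g_t$ is polynomial of degree at most 2.

**Step 2: $g_t$ is polynomial.** The homomorphism $\Lambda^2:SL(8,\mathbb C)\to SL(28,\mathbb C)$ is a double covering of a Zariski closed subgroup. The polynomial $\Lambda^2g_t$ maps $\mathbb R$ into this subgroup, and hence maps $\mathbb C$ into it. Lifting, we extend $g_t$ to an entire map $\mathbb C\to SL(8,\mathbb C)$.

Its two largest singular values satisfy $\lambda_1\lambda_2=O(|t|^2)$ and $\lambda_1\lambda_2^7\ge1$. So $\lambda_1^6\le(\lambda_1\lambda_2)^7=O(|t|^{14})$, that is, $\|g_t\|=O(|t|^{7/3})$. By Liouville's theorem,
$$g_t=I+tA_1+t^2A_2.$$

**Step 3: the coefficients.** Positivity gives $A_2\ge0$. The $t^4$ coefficient of $\Lambda^2g_t$ vanishes, so $A_2=\alpha\otimes\alpha$ for a covector $\alpha$. If $\alpha=0$, positivity gives $A_1=0$.

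Suppose $\alpha\ne0$. Take $x,y\in\ker\alpha$ and $z$ with $\alpha(z)=1$. The $t^3$ coefficient of $g_t(z,z)g_t(x,y)-g_t(z,x)g_t(z,y)$ is $A_1(x,y)$, and it vanishes. So $A_1=\alpha\otimes v^\flat+v^\flat\otimes\alpha$ for some $v$.

The linear term of $\det g_t=1$ gives $\alpha(v)=0$. Then $\det g_t=1+t^2|\alpha|^2(1-|v|^2)$, so $|v|=1$.

**Step 4: conclusion.** In both cases $g_t=u_t^*g_0$, where $u_t=1+t\,v\otimes\alpha$. So $u_{-t}^*\Phi_t$ is a Cayley form with metric $g_0$, and it has norm $\sqrt{14}$. It is polynomial in $t$, hence constant. Therefore
$$\Phi_t=u_t^*\Phi=\Phi+t\,\alpha\wedge(v\lrcorner\Phi).$$
The statement about subspaces follows from Lemma 1. ∎

## 5. Proof of Theorem C

Norms, divergences and $\nabla$ refer to the metric $g$ of the torsion-free structure $\varphi$. We use $g$ to identify vectors with 1-forms, and we put $\Delta=\operatorname{div}d$. Recall that $\nabla\varphi=0$ and that $g$ is Ricci-flat.

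### 5.1 Inverting the deformation

Let $s=|w|_{g_0}$, $\mu=1+s^2$ and $\theta=\arctan s$. Where $w\neq0$, let $(e_0,\omega_0,\Omega_0=\rho_0+i\hat\rho_0)$ be the data (2) for $\varphi_0$ and $w/s$. Then $w\lrcorner\psi_0=-s\hat\rho_0$. So the data (2) for $\varphi$ in the same direction are

$$e=\mu^{-1/3}e_0,\qquad\omega=\mu^{1/3}\omega_0,\qquad\Omega=(1+is)\Omega_0 .$$

The 1-form $\sigma=se=\mu^{-1/3}g_0(w,\cdot)$ is smooth on $M$, with $|\sigma|=s$. Substitution gives

$$w=\mu^{-1/3}\sigma,\qquad \varphi_0=\mu^{-1}\big(\varphi-\sigma\lrcorner\psi+\sigma\wedge(\sigma\lrcorner\varphi)\big),\qquad \psi_0=\mu^{-2/3}(\psi+\sigma\wedge\varphi).\tag{11}$$

Conversely, every smooth 1-form $\sigma$ defines by (11) a pair $(\varphi_0,w)$ with $\varphi_0+w\lrcorner\psi_0=\varphi$. For part (a), it suffices to prove $\nabla\sigma=0$.

### 5.2 Structure equations

We work on $U=\{\sigma\ne0\}$, with $\xi=e^\sharp$. For a 1-form $\gamma$ on $H$ we have the following identities, which can be checked with $\xi=e_1$ and $\gamma=e^2$:

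$$J\gamma\wedge\Omega=i\gamma\wedge\Omega,\qquad *J\gamma=\tfrac12e\wedge\gamma\wedge\omega^2,\qquad|\gamma\lrcorner\hat\rho|^2=2|\gamma|^2,$$

$$(\gamma\lrcorner\hat\rho)\wedge\omega=-\gamma\wedge\rho,\qquad(\gamma\lrcorner\hat\rho)\wedge\Omega=(i\gamma-J\gamma)\wedge\omega^2 .$$

Also $e\wedge\omega^3=6\,\mathrm{vol}$ and $e\wedge\rho\wedge\hat\rho=4\,\mathrm{vol}$. For primitive $(1,1)$-forms $G,G'$ we have $e\wedge G\wedge G'\wedge\omega=-\langle G,G'\rangle\mathrm{vol}$.

Let $a=\nabla_\xi\xi$ and $A=\nabla\xi|_H$. Write

$$de=F+e\wedge a,\qquad F=p\,\omega+b\lrcorner\hat\rho+F_8,$$

with $F_8$ primitive of type $(1,1)$. The skew part of $A$ is $F/2$. Write its symmetric part as $q\,\mathrm{Id}+S_8+S_{12}$, where $S_8$ is traceless and commutes with $J$, and $S_{12}$ anticommutes with $J$. Put $G=2\omega(S_8\cdot,\cdot)$. Then $\operatorname{div}\xi=6q$ and $|G|^2=2|S_8|^2$.

For a form $\gamma$ killed by $\xi$, write $d\gamma=d_H\gamma+e\wedge\dot\gamma$, where
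$$\dot\gamma=\mathcal L_\xi\gamma=(\nabla_\xi\gamma)|_H+A\cdot\gamma.$$

**Lemma 7.** *With $c=b-a$,*

$$\dot\Omega=3(q+\tfrac i2p)\,\Omega+(c+iJc)\wedge\omega+S_{12}\cdot\Omega,$$

$$d_H\Omega=-(p+2iq)\,\omega^2+b\wedge\Omega-(F_8+iG)\wedge\omega.$$

*Proof.* By (2), the equations $d\varphi=d\psi=0$ say

$$d_H\rho=-F\wedge\omega,\quad \dot\rho=d_H\omega-a\wedge\omega,\quad \omega\wedge d_H\omega=b\wedge\omega^2,\quad d_H\hat\rho=a\wedge\hat\rho-\omega\wedge\dot\omega .$$

The form $\dot\Omega$ has type $(3,0)+(2,1)$, and $(\nabla_\xi\Omega)|_H=-(a+iJa)\wedge\omega$. So the $(3,0)$ part and the primitive $(2,1)$ part of $\dot\Omega$ are those of $A\cdot\Omega$. These are $3(q+\frac i2p)\Omega$ and $S_{12}\cdot\Omega$. The remaining part is determined by $\dot\rho\wedge\omega=c\wedge\omega^2$.

The form $d_H\Omega$ has type $(3,1)+(2,2)$. The equation $d_H\rho=-p\omega^2+b\wedge\rho-F_8\wedge\omega$ determines its $(3,1)$ part and the real part of its $(2,2)$ part. The form $(\nabla_\xi\omega)|_H=a\lrcorner\rho$ has no $(1,1)$ part, so $\dot\omega^{1,1}=2q\omega+G$. The equation for $d_H\hat\rho$ now gives the imaginary part. ∎

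**Lemma 8.** *On $U$,*

$$\operatorname{div}b=3p^2-2\langle a,b\rangle+|b|^2-\tfrac12|F_8|^2,\tag{12}$$

$$\operatorname{div}Jb=6pq-2\langle a,Jb\rangle-\tfrac12\langle F_8,G\rangle,\tag{13}$$

$$\operatorname{div}(3p\,e+Ja-2Jb)=0,\tag{14}$$

$$\operatorname{div}a-6\dot q=6q^2+\tfrac12|G|^2+|S_{12}|^2-\tfrac32p^2-|b|^2-\tfrac12|F_8|^2.\tag{15}$$

*Proof.* We have $e\wedge de\wedge\Omega=2*(b+iJb)$. Its exterior derivative is $2e\wedge a\wedge F\wedge\Omega-e\wedge F\wedge d_H\Omega$. By Lemma 7, this equals

$$\big(-4\langle a,b+iJb\rangle+6p(p+2iq)+2|b|^2-\langle F_8,F_8+iG\rangle\big)\mathrm{vol},$$

where inner products are extended complex bilinearly. The real and imaginary parts give (12) and (13).

Equation (14) says that $de\wedge\psi=*(3pe+Ja-2Jb)$ is closed.

Equation (15) is the Ricci identity $\operatorname{div}\nabla_\xi\xi-\xi(\operatorname{div}\xi)=\operatorname{tr}A^2+\operatorname{Ric}(\xi,\xi)$, with $\operatorname{Ric}=0$. ∎

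### 5.3 The torsion of $\varphi_0$

We have $\varphi_0=\varphi+\operatorname{Re}(f\Omega)$, where $f=-is/(1+is)=-s(s+i)/\mu$. Note that $f\Omega=-is\,\Omega_0$ and $df\wedge\Omega=-(s+i)\,d\theta\wedge\Omega_0$. So Lemma 7 gives

$$\begin{aligned}d\varphi_0={}&\tfrac s\mu(sp-2q)\,\omega^2+(\dot\theta+3sq)\,e\wedge\hat\rho_0+s(\tfrac32p-\dot\theta)\,e\wedge\rho_0\\&+\nu_1\wedge\rho_0+\nu_2\wedge e\wedge\omega+\tfrac s\mu(sF_8-G)\wedge\omega+e\wedge\operatorname{Re}(fS_{12}\cdot\Omega),\end{aligned}\tag{16}$$

where

$$\nu_1=-(s+J)\,d_H\theta-sJb,\qquad\nu_2=\tfrac s\mu(s-J)(b-a).$$

The seven terms of (16) lie in mutually $g_0$-orthogonal $SU(3)$-modules, of dimensions $1,1,1,6,6,8,12$.

The form $\psi_0$ is a multiple of $\frac1{2\mu}\omega^2-e\wedge\hat\rho_0$. The space $T^*M\wedge\varphi_0$ is spanned by $e\wedge\rho_0$ and the forms $\nu\wedge\rho_0+\nu\wedge e\wedge\omega$ with $\nu\in H^*$. The two summands of such a form have equal $g_0$-norm.

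Now $\tau_1=0$ means that $d\varphi_0$ is $g_0$-orthogonal to $T^*M\wedge\varphi_0$, which requires $\nu_2=-\nu_1$. Likewise $\tau_3=0$ means $d\varphi_0\in\mathbb R\psi_0+T^*M\wedge\varphi_0$, which requires $\nu_2=\nu_1$. Solving for $a$, using $(s+J)(s-J)=\mu$, and reading off the other components, we obtain the following.

If $\tau_1=0$, then

$$3p=2\dot\theta,\qquad a=2b-sJb-\tfrac{s^2-1}s\,d_H\theta-2Jd_H\theta.\tag{17}$$

If $\tau_3=0$, then

$$q=2sp+\tfrac1s\dot\theta,\qquad a=sJb+\tfrac{s^2-1}s\,d_H\theta+2Jd_H\theta,\qquad G=sF_8,\qquad S_{12}=0.\tag{18}$$

Equation (16) also gives $d\varphi_0\wedge\varphi_0=\mu^{-1}(6s^2p-4\dot\theta-24sq)\,\mathrm{vol}$. Put $X=\sigma/\sqrt{1+|\sigma|^2}$, which equals $\sin\theta\,e$ on $U$. Then

$$d\varphi_0\wedge\varphi_0=2X\wedge dX\wedge\psi-4\sqrt{1-|X|^2}\,(\operatorname{div}X)\,\mathrm{vol}.\tag{19}$$

This identity is trivial in the interior of $M\setminus U$, so by continuity it holds on all of $M$. Its left side vanishes exactly where $\tau_0=0$.

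### 5.4 The cases $\tau_1=0$ and $\tau_3=0$

Assume $\sigma$ is not identically zero. For functions on $U$, write $f_1\equiv f_2$ if $f_1-f_2=d\theta(Z)$ for a smooth vector field $Z$ on $U$. Put $\Delta_H\theta=\operatorname{div}d_H\theta$. Modulo $\equiv$:

* $\Delta_H\theta$ is the trace of $\nabla^2\theta$ over $H$, and $\ddot\theta$ is $\nabla^2\theta(\xi,\xi)$;
* $\operatorname{div}(Jd_H\theta)$ vanishes, because $J$ is skew;
* functions of $s$ can be moved through derivatives.

**Suppose $\tau_1=0$.** By (17),
$$3pe+Ja-2Jb=2\,d\theta+sb-\tfrac{s^2-1}sJd_H\theta.$$
So (14) gives $2\Delta\theta\equiv-s\operatorname{div}b$. Also $p\equiv0$ and $\langle a,b\rangle\equiv2|b|^2$. Hence by (12),

$$2\Delta\theta\equiv s\big(3|b|^2+\tfrac12|F_8|^2\big).\tag{20}$$

**Suppose $\tau_3=0$.** Substituting (18) into (12) and (13) gives

$$\operatorname{div}b\equiv3p^2+|b|^2-\tfrac12|F_8|^2,\qquad \operatorname{div}Jb\equiv s\big(12p^2-2|b|^2-\tfrac12|F_8|^2\big).$$

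Equation (14) becomes $3\dot p+36sp^2-s\operatorname{div}b-2\Delta_H\theta-2\operatorname{div}Jb\equiv0$. That is,

$$3\dot p\equiv2\Delta_H\theta-s\big(9p^2+3|b|^2+\tfrac32|F_8|^2\big).$$

Equation (15) becomes

$$s\operatorname{div}Jb+\tfrac{s^2-1}s\Delta_H\theta-12s\dot p-\tfrac6s\ddot\theta\equiv(24s^2-\tfrac32)p^2-|b|^2+\tfrac{s^2-1}2|F_8|^2 .$$

Eliminating $\dot p$ and $\operatorname{div}Jb$, we get

$$\frac{(1+7s^2)\Delta_H\theta+6\ddot\theta}{s}\equiv(24s^2+\tfrac32)p^2+(10s^2+1)|b|^2+(5s^2+\tfrac12)|F_8|^2.\tag{21}$$

**Conclusion in both cases.** By (20) or (21), $\theta$ is a subsolution on $U$ of a linear elliptic equation with smooth coefficients and no zeroth-order term. The continuous function $\theta$ has a positive maximum on $M$. The set where this maximum is attained is closed and lies in $U$. By Hopf's strong maximum principle it is also open. So $\theta$ is constant and $U=M$.

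Now (17) and (20), or (18) and (21), show that $p$, $b$, $F_8$ and $a$ all vanish. Equation (15) becomes
$$-6\dot q=|\nabla\xi|^2\ge6q^2.$$
So $q$ vanishes at its maximum and at its minimum. Hence $q=0$ and $\nabla\xi=0$. Therefore $\nabla\sigma=0$.

### 5.5 The case $\tau_0=\tau_2=0$

**Lemma 9.** *We have $\tau_2=0$ if and only if $d\sigma=0$.*

*Proof.* By (11), $\tau_2=0$ if and only if $d\sigma\wedge\varphi=\gamma\wedge(\psi+\sigma\wedge\varphi)$ for some 1-form $\gamma$. This holds if $d\sigma=0$.

Conversely, suppose it holds. Recall that $(\gamma\lrcorner\varphi)\wedge\varphi=2\gamma\wedge\psi$, and that wedging with $\varphi$ is injective on 2-forms. So $d\sigma=\frac12\gamma\lrcorner\varphi+\gamma\wedge\sigma$. It follows that
$$d\sigma\wedge d\sigma\wedge\varphi=\tfrac32|\gamma|^2\,\mathrm{vol}.$$
The left side is exact, so $\gamma=0$ and $d\sigma=0$. ∎

Suppose $\tau_0=\tau_2=0$. Then $d\sigma=0$, so $X\wedge dX=0$, and (19) gives $\operatorname{div}X=0$.

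Write $\sigma=\sigma_h+du$ with $\sigma_h$ harmonic. By Bochner's theorem, $\sigma_h$ is parallel. Integration by parts gives

$$\int_M\Big\langle\frac{\sigma}{\sqrt{1+|\sigma|^2}}-\frac{\sigma_h}{\sqrt{1+|\sigma_h|^2}},\ \sigma-\sigma_h\Big\rangle=0 .$$

The function $y\mapsto\sqrt{1+|y|^2}$ is strictly convex, so the integrand is positive wherever $\sigma\ne\sigma_h$. Hence $\sigma=\sigma_h$ is parallel. This completes the proof of (a).

### 5.6 Proof of (b)

By (a), a non-parallel $\sigma$ gives a structure for which $\tau_1$, $\tau_3$, and at least one of $\tau_0,\tau_2$ are not identically zero.

**The class $\mathcal W_1\oplus\mathcal W_7\oplus\mathcal W_{27}$.** Take $\sigma=du$ with $u$ nonconstant, and apply Lemma 9.

**The full class.** Take $\sigma=\varepsilon\beta$, where neither $d\beta$ nor $\operatorname{div}\beta$ vanishes identically and $\varepsilon\neq0$ is small. Apply Lemma 9 and (19).

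**The class $\mathcal W_7\oplus\mathcal W_{14}\oplus\mathcal W_{27}$.** We need a non-parallel $X$ with $|X|<1$ for which (19) vanishes.

The bilinear form $I(\beta,\beta')=\int_M\beta\wedge d\beta'\wedge\psi$ is symmetric, and it vanishes if either argument is closed. It is also indefinite. To see this, take a chart in which $dx^{123}\wedge\psi>0$ and a bump function $\chi$ supported there. The forms
$$\beta_\pm=\chi\,(\cos x^3\,dx^1\mp\sin x^3\,dx^2)$$
satisfy $\beta_\pm\wedge d\beta_\pm=\pm\chi^2dx^{123}$.

Subtract the exact parts of $\beta_\pm$, and choose an isotropic basis of the resulting plane. This gives smooth coclosed forms $\beta_0,\beta_1$ with $I(\beta_0,\beta_0)=0$ and $I(\beta_0,\beta_1)\ne0$.

Set $X=\varepsilon Y$, where $Y=\beta_0+\lambda\beta_1+du$ and $u\in C^{2,1/2}(M)$ has mean zero. For $\varepsilon\ne0$, the expression (19) vanishes exactly when

$$2\Delta u=\varepsilon R,\qquad R=\frac{*(Y\wedge dY\wedge\psi)}{\sqrt{1-\varepsilon^2|Y|^2}} .$$

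Let $\bar R$ be the mean of $R$, and consider the system

$$2\Delta u-\varepsilon(R-\bar R)=0,\qquad\int_MR=0.$$

At $\varepsilon=0$ it has the solution $(u,\lambda)=(0,0)$. Its linearization there is
$$(u,\lambda)\mapsto\big(2\Delta u,\ 2\lambda I(\beta_0,\beta_1)\big).$$
This is an isomorphism onto the product of the mean-zero $C^{0,1/2}$ functions with $\mathbb R$. So the implicit function theorem gives solutions for all small $\varepsilon$.

The function $R$ involves only first derivatives of $u$, so $u$ is smooth by elliptic regularity. Since $I(\beta_0,\beta_1)\neq0$, we have $d\beta_0\ne0$. Hence for small $\varepsilon\ne0$ we have $|X|<1$ and $dX\ne0$. The form $\sigma=X/\sqrt{1-|X|^2}$ is then non-parallel and gives $\tau_0=0$. ∎
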